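\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\mathbf{v}}
\DeclareMathOperator{\Int}{Int}

\title[Absolute irreducibility: a short proof]{A short proof that the
  binomial polynomials are absolutely irreducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Rissner and Windisch showed that every power of the binomial
  polynomial $\binom{x}{n}$ factors uniquely in the ring $\Int(\Z)$ of
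  integer-valued polynomials. We give a short proof of their theorem.
  A divisor of such a power is determined up to sign by the
  multiplicities of its roots. If these are not all equal, we take the
  change of multiplicity nearest to the middle and reach a
  contradiction by comparing the $p$-adic valuations of two values of
  the divisor. The prime $p$ comes from a statement on consecutive
  integers which has no exceptional cases and which we prove from two
  classical estimates for primes.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the \emph{binomial polynomials}
\[
  \binom{x}{n}=\frac{x(x-1)\cdots(x-n+1)}{n!},\qquad n\ge 1,
\]
and their powers in the ring
$\Int(\Z)=\{f\in\Q[x]\mid f(\Z)\subseteq\Z\}$. Each $\binom{x}{n}$ is
irreducible in this ring, see the survey of Cahen and
Chabert~\cite{CC}.

A power $b^m$ of an irreducible element $b$ may have factorizations
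other than $b\cdots b$. If this never happens, up to units, then $b$ is
called \emph{absolutely irreducible}. Nakato~\cite{Nakato} constructed
many irreducible elements of $\Int(\Z)$ without this property. For
prime $n$, the absolute irreducibility of $\binom{x}{n}$ is due to
McClain and also follows from a criterion of Frisch and
Nakato~\cite{FN}. Rissner and Windisch~\cite{RW} proved it for all $n$.
Their method was later carried over to Carlitz polynomials by Tichy and
Windisch~\cite{TW}.

The proof in~\cite{RW} computes the rank of a matrix of $p$-adic
valuations. Its inner and outer columns are treated by different
arguments, and $n=9$, $n=10$ and the powers of $2$ need separate
attention. The arithmetic input is that $j\ge2$ consecutive composite
numbers, the largest of which exceeds $10$, include a multiple of a
prime $p>2j$. This is derived there from Schoenfeld's bound for prime
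gaps, a refinement of Sylvester's theorem by Laishram and Shorey, their
verification of Grimm's conjecture up to $1.9\cdot10^{10}$,
Mih\u{a}ilescu's proof of Catalan's conjecture, and a search for prime
powers with difference $2$.

Two observations shorten the argument. First, no rank has to be
computed. If one looks at the change of multiplicity nearest to the
middle of the roots, then a single equation between valuations gives a
contradiction. Second, this equation does not require $p>2j$. A prime
$p\ge j$ whose \emph{square} divides one of the $j$ numbers serves
equally well, unless $p=j=2$. Prime powers such as $8$, $9$, $25$ and
$27$ then cause no difficulty, and no value of $n$ is exceptional. We
use none of the five results just listed. We cite only a bound for
$\pi(x)$ by Rosser and Schoenfeld and a form of Bertrand's postulate by
Rohrbach and Weis, and the remaining checks need only the primes up
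to~$127$.

Several ideas are taken from earlier work. From~\cite{RW} come the
comparison of valuations at integers just beyond the roots and the use
of primes $p>2j$. The extra matrix rows used there for $n=2^s$ and
$n=9$ are forerunners of our second observation.
Lemma~\ref{lemma:relation} is implicit in~\cite{RW}, and Hiebler,
Nakato and Rissner~\cite{HNR} developed the underlying principle into
their theory of the fixed divisor kernel. Lemma~\ref{lemma:deletion} is
the deletion argument of Erd\H{o}s~\cite{Erdos}. Combining such an
inequality with estimates for primes is the standard route to theorems
of Sylvester type. The closest of these to our
Theorem~\ref{theorem:primes} are those of Faulkner~\cite{Faulkner} and
of Laishram and Shorey~\cite{LS}, which produce primes beyond $2j$ under
further hypotheses. We use neither.

Section~\ref{section:results} states the results.
Section~\ref{section:divisors} describes the divisors of the powers of
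a binomial polynomial by their exponents, and
Section~\ref{section:tools} proves the number-theoretic statement. The
two are combined in Section~\ref{section:jump}.

\section{Results}
\label{section:results}

\begin{theorem}[Rissner and Windisch]\label{theorem:main}
  Let $n$, $m\ge1$. Every divisor of $\binom{x}{n}^m$ in $\Int(\Z)$ is
  of the form $\pm\binom{x}{n}^k$ with $0\le k\le m$. Hence
  $\binom{x}{n}$ is absolutely irreducible in $\Int(\Z)$.
\end{theorem}

The proof is completed at the end of Section~\ref{section:jump}. The
prime which it requires is supplied by the next theorem.

\begin{theorem}\label{theorem:primes}
  Let $j$ and $n$ be integers with $1\le j\le n/2$. Then there are an
  integer $N$ with $n-j<N\le n$ and a prime divisor $p$ of $N$ such
  that at least one of the following holds:
  \begin{enumerate}[\upshape (a)]
  \item $N=p$;
  \item $p>2j$;
  \item $p^2\mid N$, $p\ge j$ and $(p,j)\ne(2,2)$.
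  \end{enumerate}
\end{theorem}

\section{Divisors of powers and their exponents}
\label{section:divisors}

\begin{notation}
  We write $\val_p$ for the $p$-adic valuation on $\Q$. We fix $n$,
  $m\ge1$ and put
  \[
    F=\binom{x-1}{n}=\frac{(x-1)(x-2)\cdots(x-n)}{n!}.
  \]
  The substitution $x\mapsto x-1$ is an automorphism of $\Int(\Z)$, so
  it is enough to prove Theorem~\ref{theorem:main} for $F$ in place of
  $\binom{x}{n}$.
\end{notation}

By unique factorization in $\Q[x]$, a divisor $f$ of $F^m$ in
$\Int(\Z)$ has the form
\[
  f=c\prod_{i=1}^n(x-i)^{k_i}
  \qquad\text{with } c\in\Q\setminus\{0\}\text{ and } 0\le k_i\le m.
\]

\begin{definition}
  We call $k_1,\ldots,k_n$ the \emph{exponents} of $f$. A \emph{jump}
  of $f$ is an index $j\in\{1,\ldots,n-1\}$ with $k_j\ne k_{j+1}$.
\end{definition}

\begin{remark}\label{remark:symmetry}
  Since $F(n+1-x)=\pm F(x)$, the polynomial $f(n+1-x)$ also divides
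  $F^m$ in $\Int(\Z)$. Its exponents are $k_n,\ldots,k_1$, so its jumps
  are the numbers $n-j$, where $j$ is a jump of $f$.
\end{remark}

\begin{lemma}\label{lemma:relation}
  Let $f$ be a divisor of $F^m$ in $\Int(\Z)$ with exponents
  $k_1,\ldots,k_n$. Let $p$ be a prime and let $s$, $t$ be integers with
  $p\nmid F(s)F(t)$. Then, for every $k\in\Z$,
  \[
    \sum_{i=1}^n(k_i-k)\bigl(\val_p(s-i)-\val_p(t-i)\bigr)=0.
  \]
\end{lemma}

\begin{proof}
  The integer $f(s)f(t)$ divides $(F(s)F(t))^m$, so it is prime to $p$.
  The sum equals
  $\val_p\bigl(f(s)/f(t)\bigr)-k\,\val_p\bigl(F(s)/F(t)\bigr)$, and both
  valuations are zero.
\end{proof}

\section{Number-theoretic tools}
\label{section:tools}

In this section we prove Theorem~\ref{theorem:primes}. As usual,
$\pi(x)$ is the number of primes $p\le x$. The following two facts are
the only results which we take from the literature.

\begin{fact}[{Rosser and Schoenfeld \cite[Corollary~1]{RS}}]
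  \label{fact:pi}
  For all real $x>1$ we have $\pi(x)<1.26\,x/\log x$.
\end{fact}

\begin{fact}[Rohrbach and Weis \cite{RoWe}]\label{fact:gap}
  For every integer $u>118$ there is a prime $p$ with
  $u<p\le\frac{14}{13}u$.
\end{fact}

\begin{lemma}\label{lemma:deletion}
  Let $u$ and $j$ be positive integers and
  $I=\{u,u+1,\ldots,u+j-1\}$. Suppose that no element of $I$ is
  divisible by a prime $p>2j$ or by the square of a prime $p\ge j$.
  Then
  \begin{equation}\label{eq:deletion}
    u^{\,j-\pi(j-1)}\le(j-1)!\prod_{j\le p\le2j}p,
  \end{equation}
  where the product runs over primes.
\end{lemma}

\begin{proof}
  For each prime $p<j$ choose $N_p\in I$ with $\val_p(N_p)$ maximal.
  Let $R$ be the product of the elements of $I$ which were not chosen.
  There are at least $j-\pi(j-1)$ of them, so $R\ge u^{j-\pi(j-1)}$.

  Let $p<j$. Every $N\in I\setminus\{N_p\}$ satisfies
  $\val_p(N)\le\val_p(N-N_p)$, and therefore
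  \[
    \val_p(R)\le\val_p\bigl((N_p-u)!\,(u+j-1-N_p)!\bigr)
    \le\val_p\bigl((j-1)!\bigr).
  \]
  A prime $p\ge j$ divides at most one element of $I$. By hypothesis,
  $\val_p(R)\le1$ for these primes, and $\val_p(R)=0$ if $p>2j$. Thus
  $R$ divides the right-hand side of~\eqref{eq:deletion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:primes}]
  If $j=1$, take $N=n$. If $j=2$, take for $N$ the odd one of $n-1$ and
  $n$. In both cases $N>1$. Either (b) holds for some prime divisor of
  $N$, or $N$ is a power of the prime $p=j+1$, and then (a) or (c)
  holds.

  Now let $j\ge3$ and suppose that the assertion fails. Put $u=n-j+1$.
  Then $I=\{u,\ldots,n\}$ consists of $j$ composite numbers and
  satisfies the hypothesis of Lemma~\ref{lemma:deletion}.

  \smallskip
  \textbf{Case $3\le j\le6$.} For $j=3,4,5,6$,
  inequality~\eqref{eq:deletion} reads
  \[
    u^2\le30,\qquad u^2\le210,\qquad u^3\le840,\qquad u^3\le9240,
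  \]
  respectively. But the first run of three composite numbers starts at
  $8$ and the first run of four starts at $24$. So $u\ge8$ if $j=3$ and
  $u\ge24$ if $j\ge4$, and each of the four inequalities is false.

  \smallskip
  \textbf{Case $j\ge7$ and $u\le118$.} The only consecutive primes up to
  $127$ which differ by at least $8$ are $89,97$ and $113,127$. Hence
  $j\le13$, and $I$ contains $94=2\cdot47$ or $118=2\cdot59$. So (b)
  holds, a contradiction.

  \smallskip
  \textbf{Case $j\ge7$ and $u>118$.} As $I$ contains no prime,
  Fact~\ref{fact:gap} gives $u+j\le\frac{14}{13}u$, that is,
  $u\ge13j$. Put $r=\pi(j-1)$. Then $r\le j/2$, because there are at
  most $j/2$ odd numbers below $j$, and $1$ is not a prime. Moreover,
  $(j-1)!<(j/e)^j$. This follows by induction from $6!<(7/e)^7$ and
  $(1+1/j)^{j+1}>e$.

  The product in~\eqref{eq:deletion} is at most $(2j)^{\pi(2j)-r}$, and
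  $(2j)^{\pi(2j)}<e^{2.52j}$ by Fact~\ref{fact:pi}. Dividing
  \eqref{eq:deletion} by $(2j)^{j-r}$, we obtain
  \[
    6.5^{\,j/2}\le\Bigl(\frac{u}{2j}\Bigr)^{j-r}
    \le\frac{(j-1)!}{(2j)^j}\,(2j)^{\pi(2j)}
    <\Bigl(\frac{e^{2.52}}{2e}\Bigr)^j<2.3^{\,j}.
  \]
  This is impossible, since $2.3^2<6.5$.
\end{proof}

\section{The innermost jump}
\label{section:jump}

\begin{proposition}\label{proposition:nojump}
  A divisor $f$ of $F^m$ in $\Int(\Z)$ has no jump.
\end{proposition}

\begin{proof}
  Suppose that $f$ has a jump, and choose a jump $j$ as close to $n/2$
  as possible. By Remark~\ref{remark:symmetry} we may assume
  $j\le n/2$. Put $a_i=k_i-k_{j+1}$, where the $k_i$ are the exponents
  of $f$. There is no jump strictly between $j$ and $n-j$, so
  \begin{equation}\label{eq:support}
    a_j\ne0,\qquad a_{j+1}=0,\qquad
    a_i=0\ \text{ for } j<i\le n-j.
  \end{equation}

  Take $N$ and $p$ from Theorem~\ref{theorem:primes} and put $s=N+j$.
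  Then $s>n$. In each of the two cases below we choose $t>s$ with
  $p\nmid F(s)F(t)$, which we check by means of the formula
  \begin{equation}\label{eq:value}
    F(y)=\frac{(n+1)(n+2)\cdots(y-1)}{(y-1-n)!}
    \qquad\text{for integers } y>n.
  \end{equation}
  Lemma~\ref{lemma:relation} then gives
  \begin{equation}\label{eq:sum}
    \sum_{i=1}^n a_i\bigl(\val_p(s-i)-\val_p(t-i)\bigr)=0.
  \end{equation}
  We show that the term with $i=j$ is the only non-zero term of this
  sum, which is a contradiction.

  \smallskip
  \textbf{Case (a) or (b).} Here $p>j$; in case (a) this is because
  $N>n-j\ge j$. Put $t=s+1$. For $y=s$ and $y=t$, all factors in the
  numerator of~\eqref{eq:value} lie strictly between $N$ and $N+p$.
  Hence $p\nmid F(s)F(t)$.

  An index $i$ can contribute to~\eqref{eq:sum} only if $i\equiv j$ or
  $i\equiv j+1\pmod p$. Since $j+1\le p$ and $i<s$, such an index
  satisfies $j\le i\le t-p$. Now $t-p=j+1$ in case (a), and
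  $t-p\le n-j$ in case (b). By~\eqref{eq:support}, only the term with
  $i=j$ remains. It equals
  \[
    a_j\bigl(\val_p(N)-\val_p(N+1)\bigr)=a_j\val_p(N)\ne0.
  \]

  \smallskip
  \textbf{Case (c).} Put $t=s+p$. For $y=s$, the factors in the
  numerator of~\eqref{eq:value} again lie strictly between $N$ and
  $N+p$. For $y=t$, they lie strictly between $N$ and $N+2p$, so the
  only multiple of $p$ among them is $N+p$. We have $\val_p(N+p)=1$
  because $p^2\mid N$, and the denominator is divisible by $p$ because
  $t-1-n\ge p$. Hence $p\nmid F(s)F(t)$.

  An index $i$ can contribute to~\eqref{eq:sum} only if
  $i\equiv j\pmod p$. Since $j\le p$ and $i<s$, this means
  $i\in\{j,j+p,\ldots,s-p\}$. As $s-2p\le n-j$,
  by~\eqref{eq:support} only $i=j$ and $i=s-p$ remain. The term with
  $i=s-p$ is $a_{s-p}(\val_p(p)-\val_p(2p))$, which is zero if $p$ is
  odd. If $p=2$, then $j=1$ and $N=n\ge4$, so $a_{s-p}=a_{n-1}=0$
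  by~\eqref{eq:support}. Finally, the term with $i=j$ equals
  \[
    a_j\bigl(\val_p(N)-\val_p(N+p)\bigr)
    =a_j\bigl(\val_p(N)-1\bigr)\ne0. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  Let $F^m=fg$ with $f$, $g\in\Int(\Z)$. By
  Proposition~\ref{proposition:nojump}, all exponents of $f$ are equal,
  say to $k$. Thus $f=cF^k$ and $g=c^{-1}F^{m-k}$ for some non-zero
  $c\in\Q$. Since $F(n+1)=1$, both $c=f(n+1)$ and $c^{-1}=g(n+1)$ are
  integers, and so $c=\pm1$.

  It follows that $F$ is irreducible and that $\pm F$ are the only
  irreducible divisors of $F^m$. Therefore $F\cdots F$ is, up to signs,
  the only factorization of $F^m$ into irreducible elements.
\end{proof}

\end{document}
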